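# On the well-posedness of noise-free Bayesian inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article concerns Bayesian inverse problems in which the observational noise is small or absent. The general well-posedness theory requires a strictly positive likelihood, and its stability constants diverge as the noise vanishes. The noise-free case was left open in [Latz 2020, SIAM/ASA J. Uncertain. Quantif. 8, pp. 451–482]. We settle it for analytic forward maps, finite-dimensional data, and random series priors with bounded coefficients. Without any non-degeneracy assumption on the model, the noise-free posterior is locally Lipschitz in the Wasserstein distance on a relatively open set of data that has probability one. If no observation is redundant, the posterior is jointly Lipschitz in the data, the noise level, and the forward map, with a constant independent of the noise level. These conclusions fail for infinitely differentiable models and for unbounded priors. The main tool is a new Sard theorem on infinite-dimensional spaces, which applies even when every datum is a critical value.

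## 1. Introduction

Inverse problems ask for the parameters of a mathematical model, given observations of its output. In the Bayesian approach, the answer is the *posterior measure*: a prior measure conditioned on the data. Following Hadamard, one calls the problem *well-posed* if this answer exists, is unique, and is stable under perturbations of the data.

Stuart [26] and Dashti and Stuart [8] proved local Lipschitz stability in the Hellinger distance under growth conditions on the model. Latz [20, 21] showed that continuity needs almost no information about the model, as long as the likelihood is strictly positive. Further quantitative bounds are due to Sprungk [25], Garbuno-Inigo et al. [12], and Cvetković and Lie [6]. In these works, stability is supplied by the noise, and the constants diverge as the noise level tends to zero. Hence, they do not tell us whether Bayesian inversion remains stable when the data are accurate.

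The limiting case of noise-free, or *degenerate*, problems is the question with which [20] closes. It is also basic to probabilistic numerics, where Cockayne et al. [5] assume Hölder continuity of the noise-free posterior in order to approximate it. Continuity is known for linear observations of Gaussian priors; see LaGatta [19]. In finite dimensions, Hasenpflug et al. [15] obtain small-noise Wasserstein rates at non-degenerate level sets. In infinite dimensions, Malliavin calculus gives regular conditional measures under integrability conditions such as negative moments of the Malliavin determinant [2, 7]. These conditions have to be checked for each model, and they can fail. Without them, absolute continuity of the law of the data is known for analytic maps [1], and fractional regularity for polynomial maps; see [17] and its references.

In finite dimensions, one can discard the critical values of the model by Sard's theorem. In infinite dimensions, that theorem is false even for cubic polynomials, as Kupka [18] showed. The positive results of Lerario et al. [22] need exponentially fast finite-dimensional approximation, which the usual priors do not provide.

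The contributions of this article are as follows:

1. For the standard bounded random series priors, **every** analytic model yields a noise-free problem that is Lipschitz well-posed on a relatively open set of data of probability one (Theorem 3.2).
2. If no observation is redundant, stability with respect to data and model holds uniformly in the noise level, and the zero-noise limit is attained at a linear rate (Theorem 3.4).
3. Both results follow from a Sard theorem for analytic maps of infinitely many variables. It concerns those critical points that can affect the posterior (Theorem 4.2).
4. Neither analyticity nor boundedness of the prior can be dropped (Proposition 5.2).

We describe the problem in Section 2 and state the well-posedness results in Section 3. Section 4 contains the Sard theorem and the steps leading from it to stability. We give examples in Section 5 and conclude in Section 6. Appendix A states the known results that we use, and Appendix B contains the proofs.

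## 2. Degenerate Bayesian inverse problems

### 2.1. Setting

Let $X$ be a real separable Banach space, let $\theta\sim\mu_{\rm prior}$ take values in $X$, and let $\mathcal G$ be a forward response operator with values in $\mathbb R^k$. The data are
$$y=\mathcal G(\theta)+\sigma\eta \qquad(\sigma\in[0,1]),$$
where $\eta$ is independent of $\theta$ and has density $\rho$. For $\sigma>0$, the posterior is given by Bayes' formula,
$$\mu^{y,\sigma,\mathcal G}(\mathrm d\theta)\propto \rho\big((y-\mathcal G(\theta))/\sigma\big)\,\mu_{\rm prior}(\mathrm d\theta).$$
For $\sigma=0$, it is the conditional distribution $\mathbb P(\theta\in\cdot\mid \mathcal G(\theta)=y)$, which is determined only for almost every $y$.

Noise-free posteriors with different data are mutually singular. Thus, they cannot be stable in the Hellinger or total variation distance. We use the Wasserstein(1) distance
$$\mathrm d_{\rm Was}(\mu,\mu')=\sup\Big\{\int f\,\mathrm d(\mu-\mu') : f \text{ is 1-Lipschitz on } X\Big\}.$$

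### 2.2. Well-posedness

**Definition 2.1.** Let $O$ be a relatively open subset of the support of the law of $\mathcal G(\theta)$. The degenerate problem is *(Lipschitz, Wasserstein) well-posed on $O$*, if

1. the conditional distribution has a weakly continuous version $O\ni y\mapsto\mu^{y,0,\mathcal G}$ *(existence)*,
2. this version is unique *(uniqueness)*, and
3. it is locally Lipschitz with respect to $\mathrm d_{\rm Was}$ *(stability)*.

The problem is *essentially well-posed*, if this holds for some $O$ with $\mathbb P(\mathcal G(\theta)\in O)=1$.

Uniqueness follows from existence, since non-empty relatively open subsets of $O$ have positive probability. An exceptional set of data cannot be avoided. For instance, if $\theta\sim\mathrm{Unif}(-1,1)$ and $\mathcal G(\theta)=(\theta-1/2)^2$, the posterior jumps from two atoms to one at $y=1/4$. The next example shows that we cannot simply discard all critical values.

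**Example 2.2** (after Kupka [18]). Let $X=\ell^2$ and $\theta_j=j^{-2}\xi_j$, with independent $\xi_j\sim\mathrm{Unif}(-1,1)$. Let
$$\mathcal G(\theta)=\sum_{j\ge1}2^{-j}h(j^2\theta_j),\qquad h(t)=\tfrac12(1+3t-4t^3).$$
This is a continuous cubic polynomial, and the set of attainable data is $[0,1]$. We have $h'(\pm\frac12)=0$, $h(-\frac12)=0$, and $h(\frac12)=1$. By binary expansion, every attainable datum is a critical value.

## 3. Well-posedness of analytic models

### 3.1. The noise-free case

**Assumptions 3.1.**

- **(A1)** The prior is the law of $\theta=\psi_0+\sum_{j\ge1}\xi_j\psi_j$, where $\sum_j\|\psi_j\|_X<\infty$. The $\xi_j\in[-1,1]$ are independent and have strictly positive densities $\pi_j\in C^\infty([-1,1])$.
- **(A2)** There are $s_j>0$ with $\sum_j s_j^{-2}<\infty$, such that $\sum_j s_jg_j\psi_j$ converges almost surely in $X$, for independent $g_j\sim\mathrm N(0,1)$.
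- **(A3)** For some $R>0$, the map $\mathcal G$ extends to a bounded holomorphic map from $K_R$ to $\mathbb C^k$. Here, $K$ is the compact support of the prior, and $K_R$ is its open $R$-neighbourhood in the complexification $X_{\mathbb C}$.

(A1) includes the uniform priors of [8, 24]. It also includes Gaussian series whose $j$-th coefficient is conditioned to be at most $L\sqrt{\log(j+1)}$ in modulus, given the corresponding summability. For large $L$, this changes the Gaussian prior arbitrarily little in total variation.

(A2) follows from (A1) if $X$ is a Hilbert space or, more generally, has type 2: take $s_j^{-2}=\|\psi_j\|_X+2^{-j}$. In an arbitrary Banach space, it holds if $\sum_j\|\psi_j\|_X^{2/3}<\infty$: take $s_j^{-3}=\|\psi_j\|_X+2^{-j}$.

(A3) holds whenever $\mathcal G$ is real analytic near $K$. This is the typical situation for parameter-to-solution maps of differential equations [4, 24]. We denote by $\mathbf H$ the space of bounded holomorphic maps $K_R\to\mathbb C^k$ that are real on $K$, with the supremum norm $\|\cdot\|_{\mathbf H}$.

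**Theorem 3.2.** *Let (A1)–(A3) hold. Then, the degenerate Bayesian inverse problem is essentially well-posed.*

### 3.2. Uniformity in the noise level and the model

**Assumptions 3.3.**

- **(A4)** For at least one $\theta\in K$, the vectors $\mathrm D\mathcal G(\theta)\psi_j$, $j\ge1$, span $\mathbb R^k$.
- **(A5)** The density $\rho$ is strictly positive and locally Lipschitz, and $\rho(x)+|\nabla\rho(x)|\le C(1+|x|)^{-k-2}$ almost everywhere.

(A4) says that the observations are functionally independent. It concerns a single point and allows critical points elsewhere. (A5) covers Gaussian and Laplace noise.

**Theorem 3.4.** *Let (A1)–(A4) hold.*

*(a) There is a compact set $N\subset\mathbb R^k$ of Hausdorff dimension at most $k-1$, such that $\mathcal G(\theta)$ has a Lebesgue density $Z$ that is locally Lipschitz outside $N$. The open set $O=\{y\notin N:Z(y)>0\}$ has probability one, and the degenerate problem is (Lipschitz, Wasserstein) well-posed on $O$.*

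*(b) Let also (A5) hold, and let $S\subset O$ be compact. There are $r,C>0$ with the following property. For all $\mathcal G',\mathcal G''\in\mathbf H$ within distance $r$ of $\mathcal G$, the degenerate problems are well-posed on a neighbourhood of $S$, and*
$$\mathrm d_{\rm Was}\big(\mu^{y',\sigma',\mathcal G'},\mu^{y'',\sigma'',\mathcal G''}\big)\le C\big(|y'-y''|+|\sigma'-\sigma''|+\|\mathcal G'-\mathcal G''\|_{\mathbf H}\big)\tag{3.1}$$
*for all $y',y''\in S$ and all $\sigma',\sigma''\in[0,1]$.*

Thus, near almost every datum, the sensitivity of the posterior stays bounded as the noise vanishes. The posteriors converge at rate $\sigma$, and their limit does not depend on the shape of the noise. Moreover, the model accuracy needed for a given posterior accuracy does not depend on $\sigma$. The dimension $k-1$ is optimal, as products of the one-dimensional example in Section 2.2 show.

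### 3.3. Hellinger stability of quantities of interest

Although the full posteriors are mutually singular, their finite-dimensional marginals are stable in the strong distances used in [20, 26].

**Corollary 3.5.** *Let (A1)–(A2) hold, and let $\mathcal F$ be an $\mathbb R^l$-valued map such that $(\mathcal G,\mathcal F)$ satisfies (A3)–(A4). Then, the law of $\mathcal F$ under $\mu^{y,0,\mathcal G}$ is continuous in the total variation and Hellinger distances at almost every $y\in O$.*

## 4. A Sard theorem for critical points of finite type

Throughout this section, we assume (A1)–(A3).

### 4.1. Coordinates

Let $a_j=2^{-j}/(1+s_j)$. We embed the finitely supported complex sequences into $X_{\mathbb C}\times\ell^1$ by
$$z\mapsto\Big(\sum_jz_j\psi_j,\ (a_jz_j)_j\Big),$$
and denote their closure by $(E,\|\cdot\|)$. The coordinates $z_j$ are continuous on $E$. Let $e_j$ be the unit sequences, let $E_n=\mathrm{span}(e_1,\dots,e_n)\cong\mathbb C^n$ carry the Euclidean norm $|\cdot|$, and let $P_nz=\sum_{j\le n}z_je_j$.

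Since $\sum_j\|e_j\|<\infty$, the cube $Q=\{\sum_j\xi_je_j:\xi_j\in[-1,1]\}$ is compact. It carries the product measure $\mu$ with marginal densities $\pi_j$. We write $Q_r$ for the open $r$-neighbourhood of $Q$.

The first component of $z\in E$, shifted by $\psi_0$, defines a map $Q_R\to K_R$ that sends $\mu$ to $\mu_{\rm prior}$. Through this map, we regard functions of $\theta$ as functions of $z$. In particular, $\mathcal G,\mathcal G'\in\mathbf H$ become bounded holomorphic maps $G,G'$ on $Q_R$.

Let $\partial_j$ be the derivative along $e_j$, and let
$$\alpha_j(t)=b_j(1-t^2),\qquad \beta_j=(\alpha_j\pi_j)'/\pi_j,\qquad D_j=\alpha_j(z_j)\partial_j .$$
We choose $b_j>0$ so small that $|\alpha_j(z_j)|\le2^{-j}$ on $Q_R$ and that $\alpha_j,\beta_j$ have norm at most $2^{-j}$ in $C^j([-1,1])$. The vector fields $D_j$ are tangent to the faces of $Q$. For $z\in Q_{R/2}$ and $y\in\mathbb C^k$, we define
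$$A_G=\sum_j (D_jG)(D_jG)^*,\qquad \Delta_G=\det A_G,\qquad \Phi_{G,y}=|G-y|^{4k}+\Delta_G .$$

By the Cauchy–Binet formula, $\Delta_G=\|J_G\|_{\ell^2}^2$, where $J_G$ lists the $k\times k$ minors of $(D_jG)_j$. By Cauchy's estimates, $J_G$ is holomorphic, bounded, and Lipschitz in $(z,G)$ for $z\in Q_{R/2}$ and bounded $G$. Hence, $\Phi_{G,y}$ is also the squared norm of a holomorphic map into a Hilbert space, and $\log\Phi_{G,y}$ is plurisubharmonic.

### 4.2. The Sard theorem

**Definition 4.1.** For $\xi\in Q$, let
$$c_n(\xi)=\sup\{c\ge0: u\mapsto\Phi_{G,G(\xi)}(\xi+u)^{-c}\text{ is integrable near }0\in E_n\},$$
and let $c(\xi)=\sup_nc_n(\xi)$. We call $\xi$ a *critical point of finite type*, if $c(\xi)<\infty$.

The number $c_n$ is the complex singularity exponent, or log canonical threshold, of an $n$-dimensional slice [10]. If $\Delta_G(\xi)>0$, then $c(\xi)=\infty$. At the critical points of Example 2.2, we have $c_n=n$, so they are not of finite type either.

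**Theorem 4.2.** *The values of $G$ at its critical points of finite type form a set of Hausdorff dimension at most $k-1$. For each $m\in(0,\infty)$, the set $N_m=\{G(\xi):\xi\in Q,\ c(\xi)\le m\}$ is compact.*

For the proof, we compare two estimates of how often $\Phi$ is small. The first is an upper bound on all nearby $n$-dimensional slices, with exponent close to $c_n(\xi)$.

**Lemma 4.3.** *Let $0<c<c_n(\xi)$. There are $r,C>0$, such that*
$$\int_{\{u\in E_n:|u|\le r\}}\Phi_{G',y}(w+u)^{-c}\,\mathrm du\le C$$
*for all $w\in E$, $y\in\mathbb C^k$, and $\mathcal G'\in\mathbf H$ within distance $r$ of $\xi$, $G(\xi)$, and $\mathcal G$, respectively.*

The second is a lower bound on the whole space, with exponent close to $c(\xi)$. Let $\Gamma=\sum_js_j\zeta_je_j$, where the $\zeta_j\in\mathbb C$ are independent with density $\pi^{-1}\mathrm e^{-|\zeta|^2}$. By (A2), this series converges almost surely in $E$.

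**Lemma 4.4.** *Let $c(\xi)<c<\infty$ and $0<r\le R/4$. There is $\kappa>0$, such that*
$$\mathbb P\big(\|\Gamma\|\le r,\ \Phi_{G,G(\xi)}(\xi+\Gamma)\le\tau\big)\ge\kappa\tau^c\qquad(0<\tau<1).$$

Finite-dimensional lower bounds of this kind are due to Demailly and Kollár [10] and, in sharp form, to Guan and Zhou [14]. We need constants that do not depend on the dimension, and obtain them from Hörmander's $L^2$ method.

If $c(\xi)$ is finite and $n$ is large, the two exponents nearly agree. Then, a random $n$-dimensional slice has $G(\xi)$ as a nearly critical value with a probability that decays only like a small power of $\tau$. On each slice, however, nearly critical values are rare. This is the following variant of Yomdin's quantitative Sard theorem [27].

**Lemma 4.5.** *For $w\in E$ and $0<\delta<1$, let $V_n(w,\delta)$ be the set of $y\in\mathbb R^k$ for which some $z\in w+E_n$ satisfies*
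$$\mathrm{dist}(z,Q)\le R/4,\qquad |G(z)-y|\le2\delta,\qquad\Delta_G(z)\le\delta^{4k}.$$
*For every $n$ and $\varepsilon>0$, we have $\mathrm{Leb}(V_n(w,\delta))\le C\delta^{1-\varepsilon}$, with $C$ independent of $w$ and $\delta$.*

### 4.3. From the Sard theorem to stability

We first return from complex to real parameters. For a fixed analytic function, the real log canonical threshold is at least the complex one; see [23]. We need a version that is uniform over bounded families.

**Lemma 4.6.** *Let $F$ map $\{u\in\mathbb C^n:|u|<2r\}$ holomorphically into a Hilbert space, with $\|F\|\le M$. For $\varepsilon>0$, there is $C=C(n,r,M,\varepsilon)$, such that for $0<\delta<1$,*
$$\big(\mathrm{Leb}_{\mathbb R^n}\{|x|\le r:\|F(x)\|\le\delta\}\big)^2\le C\delta^{-\varepsilon}\,\mathrm{Leb}_{\mathbb C^n}\{|u|<2r:\|F(u)\|\le C\delta\}.$$

From now on, let $p=2k+4$, $m=4k+10$, and $N=N_m$. Outside $N$, the integrability condition of Malliavin calculus holds automatically.

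**Proposition 4.7.** *Let $y_0\in\mathbb R^k\setminus N$. There are an open ball $B$ around $y_0$ and $r,C>0$, such that*
$$\int_{\{G'\in B\}}\Delta_{G'}^{-p}\,\mathrm d\mu\le C\qquad(\|\mathcal G'-\mathcal G\|_{\mathbf H}\le r).$$

It remains to integrate by parts, as in [2, 7]. For continuous $f:Q\to\mathbb R$ that are Lipschitz in each coordinate, let $\|f\|_{\rm L}=\|f\|_\infty+\sup_j\|\partial_jf\|_\infty$.

**Proposition 4.8.** *(a) Let $y_0\in\mathbb R^k\setminus N$. There are an open ball $B_1$ around $y_0$ and $r,C>0$ with the following property. If $\|f\|_{\rm L}\le1$ and $\|\mathcal G'-\mathcal G\|_{\mathbf H}\le r$, the image of $f\mu$ under $G'$ has a density $Z_f^{G'}$ on $B_1$ that is bounded by $C$. For two such maps,*
$$|Z_f^{G'}(y')-Z_f^{G''}(y'')|\le C\big(|y'-y''|+\|\mathcal G'-\mathcal G''\|_{\mathbf H}\big)\qquad(y',y''\in B_1).$$
*(b) If (A4) holds, the image of $\mu$ under $G$ is absolutely continuous.*

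## 5. Illustrations

### 5.1. The elliptic inverse problem

**Example 5.1.** Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $X=W^{t,q}(D)$ with $2\le q<\infty$ and $tq>d$. This space has type 2 and embeds compactly into $C(\overline D)$. Let the prior satisfy (A1), with the span of $(\psi_j)_{j\ge1}$ dense in $C(\overline D)$. Given a strictly positive $f\in L^2(D)$, let $u\in H_0^1(D)$ solve
$$-\nabla\cdot(\mathrm e^\theta\nabla u)=f .$$
We observe $\mathcal G(\theta)=(o_1(u),\dots,o_k(u))$, for linearly independent $o_i\in H^{-1}(D)$.

Assumption (A2) holds, and (A3) follows for small $R$ from the complex Lax–Milgram lemma. To check (A4), let $\lambda\in\mathbb R^k$ be orthogonal to all $\mathrm D\mathcal G(\theta)\psi_j$. Let $v$ solve the equation with right-hand side $\sum_i\lambda_io_i$. Then, $\int\psi_j\mathrm e^\theta\nabla u\cdot\nabla v=0$ for all $j$, and so $\nabla u\cdot\nabla v=0$. Testing the equation for $u$ with $|v|$ gives $\int f|v|=0$. Hence, $v=0$ and $\lambda=0$.

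Thus, Theorem 3.4 applies. Let $\mathcal G_h$ be the Galerkin approximations on an increasing family of subspaces with dense union. By Céa's lemma and the compact embedding, $\mathcal G_h\to\mathcal G$ in $\mathbf H$. For small $h$, (3.1) gives
$$\sup_{y\in S}\ \sup_{0\le\sigma\le1}\mathrm d_{\rm Was}\big(\mu^{y,\sigma,\mathcal G_h},\mu^{y,\sigma,\mathcal G}\big)\le C\|\mathcal G_h-\mathcal G\|_{\mathbf H}.$$

### 5.2. Smooth models and unbounded priors

**Proposition 5.2.** *In each of the following cases, the noise-free posterior has no weakly continuous version on any non-empty open interval of attainable data.*

*(a) The prior is that of Example 2.2, and $\mathcal G(\theta)=\sum_j2^{-j}h(4j^4\theta_j)$. Here, $h$ is smooth and non-decreasing, with $h=0$ on $(-\infty,-1]$ and $h=1$ on $[1,\infty)$.*

*(b) We have $X=\mathbb R$, $\mu_{\rm prior}=\mathrm N(0,1)$, and $\mathcal G(\theta)=\sin\theta+\sin(\sqrt2\,\theta)$.*

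In (a), all derivatives of $\mathcal G$ are bounded, and (A1), (A2), and (A4) hold. In (b), the model is entire. Hence, Theorem 3.2 extends neither to smooth models nor to untruncated Gaussian priors.

## 6. Conclusions

We have shown that Bayesian inversion does not need noise in order to be stable. For the priors considered here, analyticity of the model gives Lipschitz well-posedness near almost every noise-free datum. With non-redundant observations, one constant controls perturbations of data, model, and noise level together.

Our proof gives no explicit value for this constant, and no way to compute the exceptional set. We also do not know whether (A2) can be omitted in general Banach spaces. For untruncated Gaussian priors, Proposition 5.2(b) shows that a general theorem would need either a weaker notion of stability or conditions on the model at infinity.

## Appendix A. Tools from complex analysis and semialgebraic geometry

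**Theorem A.1** (Hörmander [16]; see [9, Chapter VIII, §6]). *Let $\Omega\subset\mathbb C^n$ be open and convex, let $\phi$ be smooth and strictly plurisubharmonic on $\Omega$, and let $f$ be smooth and real. Suppose that $\mathrm i\partial f\wedge\bar\partial f\le H\,\mathrm i\partial\bar\partial\phi$, where $H\ge0$ and $\int_\Omega H\mathrm e^{-\phi}<\infty$. Then, there is $v$ with $\bar\partial v=\bar\partial f$ and*
$$\int_\Omega|v|^2\mathrm e^{-\phi}\le\int_\Omega H\mathrm e^{-\phi}.$$

**Theorem A.2** (Demailly and Kollár [10, Theorem 0.2(2)]). *Let plurisubharmonic functions $\phi_i$ converge in $L^1_{\rm loc}$ to a plurisubharmonic function $\phi$. Suppose that $\mathrm e^{-c'\phi}$ is integrable near a compact set, and let $0<c<c'$. Then, $\mathrm e^{-c\phi_i}\to\mathrm e^{-c\phi}$ in $L^1$ on a neighbourhood of that set.*

A semialgebraic set has *bounded complexity* if the ambient dimension and the number and degrees of its defining polynomials are bounded. The coefficients are arbitrary.

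**Theorem A.3.** *Let $S$ be a semialgebraic set of bounded complexity in a fixed ball.*

*(a) (Semialgebraic choice [11, Chapter 6].) For a polynomial map of bounded degree, there is a semialgebraic $S'\subset S$ of bounded complexity that is mapped bijectively onto the image of $S$. It has the same dimension as that image.*

*(b) (Yomdin–Gromov [3, 13].) If $\dim S\le l$ and $d\ge1$, then $S$ is covered by the images of boundedly many $C^d$ maps $(0,1)^l\to S$ whose derivatives of orders $1,\dots,d$ are bounded by one. Their number depends only on $d$, $l$, the complexity, and the ball.*

## Appendix B. Proofs

We give the proofs in the order of the statements. The proofs for Section 4 do not use the results of Section 3. The constants $C,\kappa>0$ may change from line to line.

We use the following observation twice. In the definition of $\mathrm d_{\rm Was}$, we may assume that $f(\psi_0)=0$, and then $\|f\|_{\rm L}\le C$. Moreover, a positive linear functional on the Lipschitz functions on $K$ is given by a measure. Hence, suppose that a family of such functionals $\Lambda$ is bounded and Lipschitz in a parameter, uniformly over $\|f\|_{\rm L}\le1$. Then, the probability measures $\Lambda/\Lambda(1)$ are locally Lipschitz in $\mathrm d_{\rm Was}$ wherever $\Lambda(1)>0$.

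**Proof of Theorem 3.2.**

1\. Let $k'$ be the maximal rank of $(\partial_jG(\xi))_j$ over $\xi\in Q$. If $k'=0$, then $G$ is constant on $Q$, and the posterior is the prior. Otherwise, we reorder the data so that $G=(G^1,G^2)$, where $G^1$ has $k'$ components and satisfies (A4). We apply Section 4 to $G^1$, and denote its exceptional set by $N^1$.

All minors of order $k'+1$ of $(\partial_jG)_j$ vanish on $Q$. By the identity theorem, they vanish on each convex set $E_n\cap Q_R$, and by density on $Q_R$. Thus, $\mathrm DG$ has rank at most $k'$ on $Q_R$. If $k'=k$, then $G^2$ is absent, and the conclusions of 2. and 3. are trivial.

2\. Let $x_0\in\mathbb R^{k'}\setminus N^1$, and let $\xi\in Q$ satisfy $G^1(\xi)=x_0$. We show that $G^2=g\circ G^1$ near $\xi$, for a holomorphic map $g$ defined near $x_0$.

Choose $n$ with $c_n(\xi)>k'$. The analytic set
$$F=\{z\in(\xi+E_n)\cap Q_{R/2}:G^1(z)=x_0\}$$
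is locally connected and has codimension at most $k'$ at each of its points. Let $F_0$ be its connected component containing $\xi$.

Suppose that $\Delta_{G^1}$ vanishes on $F_0$. Then, $\Phi_{G^1,x_0}\le C\,\mathrm{dist}(\cdot,F)^2$ near $\xi$. So $\Phi_{G^1,x_0}^{-k'}$ is not integrable near the smooth points of $F$ close to $\xi$. Smooth points are dense in $F$, which contradicts $c_n(\xi)>k'$.

Hence, $G^1$ is a submersion at some $z\in F_0$. By 1., $\mathrm DG^2$ vanishes on $\ker \mathrm DG^1$ near $z$. The implicit function theorem gives $G^2=g\circ G^1$ near $z$, with $g$ holomorphic on a complex ball $B$ around $x_0$. This identity extends to the component of the open set $\{G^1\in B\}\subset Q_R$ that contains $z$. That component contains $F_0$, and so it is a neighbourhood of $\xi$.

3\. By compactness of $Q$, the part of $G(Q)$ lying over a small ball around $x_0$ is contained in the graphs of finitely many distinct holomorphic maps. The real points at which two of them agree form a relatively closed null set.

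The set $N^1$ is null by Theorem 4.2, and the law of $G^1$ is absolutely continuous by Proposition 4.8(b). Countably many of the above balls cover $\mathbb R^{k'}\setminus N^1$. Therefore, almost every datum has a neighbourhood $U\subset\mathbb R^k$ with two properties: $G(Q)\cap U$ lies in a single continuous graph over the first $k'$ coordinates, and the projection of $U$ lies in a ball as in Proposition 4.8(a).

4\. Let $0\le\chi\in C_c^\infty(U)$. For $y=(y^1,y^2)\in G(Q)\cap U$ and Lipschitz $f$ on $K$, let
$$\Lambda_y(f)=Z^{G^1}_{f\chi(G)}(y^1).$$
On $\{\chi(G)>0\}$, the variables $G$ and $G^1$ determine each other. Reweighting $\mu$ by $\chi(G)$ does not change the conditional distribution given $G$ on this set. Thus, for almost every datum with $\chi(y)>0$, we have $\Lambda_y(1)>0$, and $\Lambda_y/\Lambda_y(1)$ is the posterior.

By Proposition 4.8(a), this version is locally Lipschitz on the relatively open set $\{y\in G(Q):\chi(y)>0,\ \Lambda_y(1)>0\}$. Countably many such sets cover almost all data. Since $G(Q)$ is the support of the law of the data, the continuous versions agree on overlaps. We let $O$ be the union of these sets. ∎

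**Proof of Theorem 3.4.** Part (a) follows from Theorem 4.2 and Proposition 4.8, with $Z=Z_1^G$ and $\int f\,\mathrm d\mu^{y,0,\mathcal G}=Z_f^G(y)/Z(y)$.

For (b), fix $y_0\in O$, and take $B_1$ from Proposition 4.8. For $\|f\|_{\rm L}\le1$, let
$$\Lambda_{y,\sigma,G'}(f)=\int f\,\sigma^{-k}\rho\big((y-G')/\sigma\big)\,\mathrm d\mu\quad(\sigma>0),\qquad\Lambda_{y,0,G'}(f)=Z_f^{G'}(y).$$
Choose $\chi\in C_c^\infty(B_1)$ equal to one on a ball of radius $2r_0$ around $y_0$. For $|y-y_0|\le r_0$, we have
$$\Lambda_{y,\sigma,G'}(f)=\int(\chi Z_f^{G'})(y-\sigma x)\rho(x)\,\mathrm dx+\int f\,L(y,\sigma,G')\,\mathrm d\mu,$$
where $L(y,\sigma,v)=(1-\chi(v))\sigma^{-k}\rho((y-v)/\sigma)$ and $L(y,0,v)=0$.

The first term is bounded and Lipschitz in $(y,\sigma,G')$, by Proposition 4.8(a) and because $\rho$ has a finite first moment. On the support of $1-\chi$, we have $|y-v|\ge r_0$. So (A5) implies that $|L|\le C\sigma^2$ and that the first derivatives of $L$ are bounded for $0<\sigma\le1$. Hence, the second term is bounded and Lipschitz as well.

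The function $\sigma\mapsto\Lambda_{y_0,\sigma,G}(1)$ is continuous and positive on $[0,1]$. Thus, $\Lambda_{y,\sigma,G'}(1)\ge\kappa$ for all $\sigma\in[0,1]$ and all $(y,G')$ near $(y_0,G)$. This proves (3.1) near $y_0$. A finite cover of $S$ gives (3.1) whenever $|y'-y''|$ is below a fixed threshold. For the remaining pairs, we use $\mathrm d_{\rm Was}\le\mathrm{diam}\,K$. ∎

**Proof of Corollary 3.5.** By Theorem 3.4(a), $(\mathcal G,\mathcal F)$ has a density $Z^+$ that is continuous outside a compact null set $N^+$. We set $Z^+=0$ on $N^+$, and $q_y=Z^+(y,\cdot)/Z(y)$ for $y\in O$.

Let $f$ be continuous, with compact support in the open set $\{x:(y,x)\notin N^+\}$. Then, $\int f(\mathcal F)\,\mathrm d\mu^{y',0,\mathcal G}$ and $\int fq_{y'}$ agree for almost every $y'$ near $y$. Both are continuous there, so they agree at $y$. Hence, the law of $\mathcal F$ under $\mu^{y,0,\mathcal G}$ dominates $q_y(x)\,\mathrm dx$, for every $y\in O$.

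For almost every $y\in O$, we have $\int q_y=1$. At such a point, Fatou's lemma gives $\int\min(q_y,q_{y'})\to1$ as $y'\to y$. This implies convergence in total variation, and hence in the Hellinger distance. ∎

**Proof of Theorem 4.2.**

1\. By Lemma 4.3, the set $\{\xi\in Q:c(\xi)>m\}$ is relatively open. Hence, $N_m$ is compact.

2\. Fix $\varepsilon>0$. Let $c(\xi)<\infty$, and write $y=G(\xi)$ and $\Phi=\Phi_{G,y}$. Choose $n$ with $c_n(\xi)>c(\xi)-\varepsilon$. By Lemma 4.3 and Markov's inequality, there is $r>0$ with
$$\mathrm{Leb}\{u\in E_n:|u|\le r,\ \Phi(w+u)\le\tau\}\le C\tau^{c(\xi)-\varepsilon}\tag{B.1}$$
for $\|w-\xi\|\le r$ and $0<\tau<1$. If $c(\xi)\le\varepsilon$, this bound is trivial.

Let $W_\tau$ be the set of $w\in E$ for which $w+E_n$ contains a point $z$ with $\mathrm{dist}(z,Q)\le R/4$ and $\Phi(z)\le\tau$. This set is closed and invariant under translations by $E_n$.

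The variables $P_n\Gamma$ and $\Gamma'=\Gamma-P_n\Gamma$ are independent, and the former has a bounded density. Choose $r'\le R/4$ so small that $\|\Gamma\|\le r'$ implies $|P_n\Gamma|\le r$ and $\|\Gamma'\|\le r$. We apply Lemma 4.4, condition on $\Gamma'$, and use (B.1) with $w=\xi+\Gamma'$. This gives
$$\kappa\tau^{c(\xi)+\varepsilon}\le\mathbb P\big(\|\Gamma\|\le r',\ \Phi(\xi+\Gamma)\le\tau\big)\le C\tau^{c(\xi)-\varepsilon}\,\mathbb P(\xi+\Gamma'\in W_\tau).$$
By the invariance of $W_\tau$, we obtain $\mathbb P(\xi+\Gamma\in W_\tau)\ge\kappa\tau^{2\varepsilon}$.

3\. We now remove the shift by $\xi$. By the Cameron–Martin theorem, the law of $\xi+\Gamma$ has a density with respect to that of $\Gamma$. Its $L^2$ norm is $\exp(\sum_j\xi_j^2s_j^{-2})$, which is finite by (A2). The Cauchy–Schwarz inequality gives $\mathbb P(\Gamma\in W_\tau)\ge\kappa\tau^{4\varepsilon}$. With $\tau=\delta^{4k}$, it follows that
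$$\mathbb P\big(y'\in V_n(\Gamma,\delta)\big)\ge\kappa\delta^{16k\varepsilon}\qquad(0<\delta<1,\ y'\in\mathbb R^k,\ |y'-y|\le\delta).\tag{B.2}$$

4\. For $n,l\in\mathbb N$, let $F_{n,l}$ be the set of $y\in\mathbb R^k$ that satisfy (B.2) with $\kappa=1/l$. By 3., these countably many sets cover all values at critical points of finite type.

The set $\{(w,y'):y'\in V_n(w,\delta)\}$ is closed. By Fubini's theorem and Lemma 4.5, the $\delta$-neighbourhood of $F_{n,l}$ therefore has measure at most
$$l\delta^{-16k\varepsilon}\,\mathbb E\big[\mathrm{Leb}(V_n(\Gamma,\delta))\big]\le C\delta^{1-(16k+1)\varepsilon}.$$
Thus, each $F_{n,l}$, and hence their union, has Hausdorff dimension at most $k-1+(16k+1)\varepsilon$. We let $\varepsilon\downarrow0$. ∎

**Proof of Lemma 4.3.** Choose $c'>c$ and a small $r_1>0$, such that $\Phi_{G,G(\xi)}(\xi+u)^{-c'}$ is integrable on $\{|u|<2r_1\}$. If the claim fails, there are $(w_i,y_i,G_i)\to(\xi,G(\xi),G)$ for which the integrals over $\{|u|\le r_1\}$ tend to infinity.

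The plurisubharmonic functions $\log\Phi_{G_i,y_i}(w_i+\cdot)$ are uniformly bounded above. They converge pointwise to $\log\Phi_{G,G(\xi)}(\xi+\cdot)\not\equiv-\infty$. By the compactness theorem for subharmonic functions, they converge in $L^1_{\rm loc}$. This contradicts Theorem A.2. ∎

**Proof of Lemma 4.4.**

1\. Write $c=c'+\varepsilon$, with $c'>c(\xi)$ and $\varepsilon>0$. Fix $n$, and let $\gamma$ be the law of $(\zeta_1,\dots,\zeta_n)$. Let
$$\Omega=\Big\{u\in\mathbb C^n:\Big\|\sum_{j\le n}s_ju_je_j\Big\|<r\Big\},\qquad\Phi(u)=\Phi_{G,G(\xi)}\Big(\xi+\sum_{j\le n}s_ju_je_j\Big).$$
Then, $\Phi\le M$ on $\Omega$, with $M$ independent of $n$. Since $c'>c_n(\xi)$, the function $\Phi^{-c'}$ is not integrable near $0$. In particular, $\Phi(0)=0$. We claim that
$$\gamma(\Omega)\le C\tau^{-c}\gamma(\Omega\cap\{\Phi\le\tau\}),\tag{B.3}$$
with $C$ independent of $n$ and $\tau$. We may assume that $\Phi\not\equiv0$.

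2\. Fix a smooth $\chi:\mathbb R\to[0,1]$ that is one on $(-\infty,\frac12]$ and zero on $[1,\infty)$. For $\nu>0$, let
$$f=\chi(\Phi/\tau),\qquad\phi_\nu=|u|^2+c'\log(\Phi+\nu)+\varepsilon\log(\Phi+\tau).$$
As $\Phi$ is the squared norm of a holomorphic map, the Cauchy–Schwarz inequality gives $\Phi\,\mathrm i\partial\bar\partial\Phi\ge\mathrm i\partial\Phi\wedge\bar\partial\Phi$. Hence, $\phi_\nu$ is strictly plurisubharmonic. On $\{\tau/2\le\Phi\le\tau\}$, we have
$$\mathrm i\partial\bar\partial\log(\Phi+\tau)\ge\frac{\tau}{\Phi(\Phi+\tau)^2}\,\mathrm i\partial\Phi\wedge\bar\partial\Phi\ge\frac1{4\tau^2}\,\mathrm i\partial\Phi\wedge\bar\partial\Phi .$$
So Theorem A.1 applies with $H=4\varepsilon^{-1}\|\chi'\|_\infty^2\mathbf 1_{\{\tau/2\le\Phi\le\tau\}}$.

The weights $\mathrm e^{-\phi_\nu}$ increase as $\nu\downarrow0$. Taking a weak limit of the solutions and using monotone convergence, we obtain $v$ with $\bar\partial v=\bar\partial f$ and
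$$\int_\Omega|v|^2\Phi^{-c'}(\Phi+\tau)^{-\varepsilon}\,\mathrm d\gamma\le C\tau^{-c}\gamma(\Omega\cap\{\Phi\le\tau\}).\tag{B.4}$$
Here, $C$ depends only on $c$, $\varepsilon$, and $\chi$.

3\. Near $0$, we have $f=1$, so $v$ is holomorphic there. Since $\Phi^{-c'}$ is not integrable near $0$, (B.4) forces $v(0)=0$. Thus, $f-v$ is holomorphic on $\Omega$ and equals one at $0$.

The convex set $\Omega$ and the measure $\gamma$ are invariant under $u\mapsto\mathrm e^{\mathrm it}u$. The mean value inequality on these circles gives
$$\gamma(\Omega)\le\int_\Omega|f-v|^2\,\mathrm d\gamma\le2\gamma(\Omega\cap\{\Phi\le\tau\})+2\int_\Omega|v|^2\,\mathrm d\gamma .$$
The weight in (B.4) is at least $(M+1)^{-c}$. This proves (B.3).

4\. We have $P_n\Gamma\to\Gamma$ almost surely. By (B.3) and the portmanteau theorem,
$$\mathbb P(\|\Gamma\|<r)\le C\tau^{-c}\,\mathbb P\big(\|\Gamma\|\le r,\ \Phi_{G,G(\xi)}(\xi+\Gamma)\le\tau\big).$$
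The left-hand side is positive, since $\Gamma$ is a centred Gaussian variable in a separable Banach space. ∎

**Proof of Lemma 4.5.** As $G$ is bounded, we may assume that $\delta$ is small.

1\. Let $y$ and $z$ be as in the definition of $V_n(w,\delta)$. The smallest eigenvalue of $A_G(z)$ is at most $\delta^4$. Hence, a unit vector $\lambda\in\mathbb C^k$ satisfies $|\lambda^*D_jG(z)|\le\delta^2$ for all $j$.

For each $j\le n$, either $|\lambda^*\partial_jG(z)|\le\delta/b_j$, or $|1-z_j^2|<\delta$. In the second case, $z_j$ is within $\delta$ of $1$ or $-1$, and we move it there and keep it fixed. The resulting point $u$ lies in one of $3^n$ complex affine subspaces $F$ of $w+E_n$. It satisfies $\mathrm{dist}(u,Q)\le R/3$ and
$$|G(u)-y|\le C\delta,\qquad|\lambda^*\mathrm D(G|_F)(u)|\le C\delta.\tag{B.5}$$

2\. Fix an integer $d\ge2n/\varepsilon$. The points of $F$ within distance $R/3$ of $Q$ form a set of uniformly bounded diameter. We cover it by at most $C\delta^{-\varepsilon}$ balls of radius $\delta^{1/d}$ centred in it. On each such ball $B$, (B.5) also holds for the Taylor polynomial $P$ of $G|_F$ of degree $d$, with a larger constant $C_1$. So it suffices to show that the values $y$ arising from one ball have measure at most $C\delta$.

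3\. These values lie in the image of
$$S=\Big\{(u,v)\in B\times\mathbb C^k:|v|\le C_1,\ P(u)+\delta v\in\mathbb R^k,\ \min_{|\lambda|=1}|\lambda^*\mathrm DP(u)|\le C_1\delta\Big\}$$
under $(u,v)\mapsto P(u)+\delta v$. The set $S$ has bounded complexity. By Theorem A.3, its image is covered by the images of boundedly many maps
$$(0,1)^k\ni t\mapsto P(u(t))+\delta v(t)\in\mathbb R^k,$$
where $(u(t),v(t))\in S$ has bounded first derivatives.

At each point, the Jacobian matrix $M$ of such a map is bounded and satisfies $|\lambda^*M|\le C\delta$ for some unit vector $\lambda$. Hence, $|\det M|\le C\delta$, and the area formula concludes the proof. ∎

**Proof of Lemma 4.6.** By enlarging $C$, we may assume that $\delta$ is small. Let $V$ be the real measure on the left-hand side. Fix an integer $d\ge\max(2,4n/\varepsilon)$, and let $\omega=\delta^{1/d}$.

1\. We cut the real ball along a grid of mesh $\omega$ into at most $C\omega^{-n}$ pieces. On each piece, $F$ is within $C\delta$ of a Taylor polynomial $P$ of degree $d$. Note that $\|P\|^2$ is a real polynomial. So each piece contains a semialgebraic set of bounded complexity that includes its points with $\|F\|\le\delta$, and on which $\|F\|\le C\delta$.

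We apply Theorem A.3(b) to these sets and use the area formula. We obtain a $C^d$ map $\varphi:(0,1)^n\to\{|x|\le r\}$ with bounded derivatives, and a point $t_0$, such that
$$\|F\circ\varphi\|\le C\delta,\qquad|\det\mathrm D\varphi(t_0)|\ge\kappa V\omega^n .$$

2\. Let $T$ be the Taylor polynomial of $\varphi$ at $t_0$ of degree $d-1$. It maps a complex polydisc of fixed radius around $t_0$ into $\{|u|<2r\}$. Let $\Pi$ be the polydisc of radius $\omega$ around $t_0$. By Cauchy's estimates, $F\circ T$ is within $C\delta$ of a polynomial $P_1$ of degree $d-1$ on $\Pi$.

Some real cube of side $\omega$ with vertex $t_0$ lies in $(0,1)^n$. On this cube, $|T-\varphi|\le C\delta$, and hence $\|P_1\|\le C\delta$. By Lagrange interpolation, the same bound holds on $\Pi$ with a larger constant. Therefore, $\|F\|\le C\delta$ on $T(\Pi)$.

3\. By Bézout's theorem, each point has at most $d^n$ preimages under $T$ at which $\det\mathrm DT\ne0$. Moreover, $|\det\mathrm DT|^2$ satisfies the mean value inequality. Hence,
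$$\mathrm{Leb}_{\mathbb C^n}(T(\Pi))\ge d^{-n}\int_\Pi|\det\mathrm DT|^2\ge\kappa\omega^{2n}|\det\mathrm D\varphi(t_0)|^2\ge\kappa V^2\omega^{4n}\ge\kappa V^2\delta^\varepsilon .$$
This proves the claim. ∎

**Proof of Proposition 4.7.** Let $\xi\in Q$ with $G(\xi)=y_0$. Choose $n$ with $c_n(\xi)>m$, and take $r$ from Lemma 4.3 with $c=m$. Choose $r_1\le r/2$ so small that $|G'(w+u)-y_0|\le r$ whenever
$$\|w-\xi\|\le r_1,\qquad\|\mathcal G'-\mathcal G\|_{\mathbf H}\le r_1,\qquad u\in E_n,\ |u|<2r_1.$$

For $0<\tau<1$, the ball of radius $r$ around $y_0$ in $\mathbb C^k$ has a $\tau^{1/(4k)}$-net of at most $C\tau^{-1/2}$ points. If $\Delta_{G'}(w+u)\le\tau$, then $\Phi_{G',y}(w+u)\le2\tau$ for some $y$ in this net. Lemma 4.3 gives
$$\mathrm{Leb}_{\mathbb C^n}\{|u|<2r_1:\Delta_{G'}(w+u)\le\tau\}\le C\tau^{m-1/2}.$$
For $\tau\ge1$, this bound is trivial. We apply Lemma 4.6 to $J_{G'}(w+\cdot)$, with $\delta=\sqrt\tau$ and $\varepsilon=1$, and obtain
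$$\mathrm{Leb}_{\mathbb R^n}\{|x|\le r_1:\Delta_{G'}(w+x)\le\tau\}\le C\tau^{(m-1)/2}=C\tau^{p+1/2}.$$
Hence, $\int_{|x|\le r_1}\Delta_{G'}(w+x)^{-p}\,\mathrm dx\le C$, uniformly in $w$ and $G'$.

We write $\xi'\in Q$ near $\xi$ as $w+x$, with $x=P_n(\xi'-\xi)$. Then, $w$ depends only on the coordinates $\xi'_j$ with $j>n$. The densities $\pi_1,\dots,\pi_n$ are bounded. By Fubini's theorem, the $\mu$-integral of $\Delta_{G'}^{-p}$ over a fixed open neighbourhood of $\xi$ is therefore uniformly bounded.

Finitely many such neighbourhoods cover $Q\cap G^{-1}(y_0)$. On the rest of $Q$, the function $|G-y_0|$ has a positive lower bound. So these neighbourhoods cover $Q\cap\{G'\in B\}$, if $B$ and $\|\mathcal G'-\mathcal G\|_{\mathbf H}$ are small. ∎

**Proof of Proposition 4.8.**

1\. Let $\mathcal A$ be the algebra of continuous functions on $Q$ that have continuous partial derivatives of all orders, where the derivatives of each order are bounded uniformly in their indices. These bounds are the seminorms of $\mathcal A$. By Cauchy's estimates, the restriction $\mathbf H\to\mathcal A^k$ is continuous. Each seminorm of $\alpha_j(\xi_j)$ and of $\beta_j(\xi_j)$ is summable over $j$.

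Take $B$ and $r$ from Proposition 4.7. In 1.–3., we write $G$ for any of the maps $G'$ considered there, and $\Delta=\Delta_G$. All bounds are uniform in this choice. For $i=1,\dots,k$, let
$$W_i=\sum_jw_{ij}D_j,\qquad w_{ij}=\big(\mathrm{adj}(A_G)D_jG\big)_i .$$
Then, $W_i$ maps $\mathcal A$ continuously into itself, $|W_if|\le C\|f\|_{\rm L}$ almost surely, and $W_i(\varphi(G))=\Delta\,(\partial_i\varphi)(G)$ for smooth $\varphi$.

Since $\alpha_j(\pm1)=0$, integration by parts in each coordinate gives
$$\int W_ig\,\mathrm d\mu=\int g\,v_i\,\mathrm d\mu\quad(\|g\|_{\rm L}<\infty),\qquad v_i=-\sum_j(D_jw_{ij}+\beta_jw_{ij})\in\mathcal A.\tag{B.6}$$

2\. Let $h\in\mathcal A$ vanish outside the preimage under $G$ of a compact subset of $B$, and let $0\le q\le p-2$. We apply (B.6) to $g=\varphi(G)fh(\Delta+\nu)^{-q-1}$ and let $\nu\downarrow0$. By Proposition 4.7 and dominated convergence,
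$$\int(\partial_i\varphi)(G)\,fh\,\Delta^{-q}\,\mathrm d\mu=\int\varphi(G)\,(fh_i-h\Delta W_if)\,\Delta^{-q-2}\,\mathrm d\mu,\tag{B.7}$$
where
$$h_i=v_ih\Delta-\Delta W_ih+(q+1)hW_i\Delta .$$
The function $h_i$ has the same properties as $h$.

3\. Choose $0\le\chi\in C_c^\infty(B)$ equal to one on a ball $B_1$ around $y_0$. We apply (B.7) $k+1$ times with $f=1$, starting from $h=\chi(G)$ and $q=2$. This gives
$$\Big|\int(\partial_i^{k+1}\varphi)(G)\,\chi(G)\Delta^{-2}\,\mathrm d\mu\Big|\le C\|\varphi\|_\infty .$$
So the Fourier transform of the image of $\chi(G)\Delta^{-2}\mu$ under $G$ is bounded by $C(1+|\cdot|)^{-k-1}$. Thus, this image has a bounded density.

We now use that $\Delta$ is bounded, and (B.7) with $q=0$ and $h=\chi(G)$. For $\varphi\in C_c^\infty(B_1)$, we obtain
$$\Big|\int\varphi(G)f\,\mathrm d\mu\Big|+\Big|\int(\partial_i\varphi)(G)f\,\mathrm d\mu\Big|\le C\|f\|_{\rm L}\|\varphi\|_{L^1}.\tag{B.8}$$
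Hence, the density $Z_f^G$ exists on $B_1$. Its supremum and its Lipschitz constant are at most $C\|f\|_{\rm L}$.

4\. Let $H=G''-G'$ and $G_t=G'+tH$, for $t\in[0,1]$. Applying (B.8) to $G_t$ and $fH_i$ gives
$$\Big|\frac{\mathrm d}{\mathrm dt}\int\varphi(G_t)f\,\mathrm d\mu\Big|\le C\|\mathcal G''-\mathcal G'\|_{\mathbf H}\|f\|_{\rm L}\|\varphi\|_{L^1}.$$
Integration over $t$ completes the proof of (a).

5\. Let (A4) hold for the original map $G$. By continuity, the rank is $k$ at a finitely supported $\xi$ with all $|\xi_j|<1$. Then, $\Delta(\xi)>0$.

For large $n$, we have $\xi\in E_n$, and all tails $w\in(\mathrm{Id}-P_n)Q$ are so small that $\Delta(\xi+w)>0$. For each such tail, $x\mapsto\Delta(x+w)$ is a non-zero real analytic function on $[-1,1]^n$. Hence, $\Delta>0$ almost surely; compare [1].

By (B.6), $\int(\partial_i\varphi)(G)\Delta\,\mathrm d\mu=\int\varphi(G)v_i\,\mathrm d\mu$. So the distributional derivatives of the image of $\Delta\mu$ are finite measures, and this image is absolutely continuous. As $\Delta>0$ almost surely, (b) follows. ∎

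**Proof of Proposition 5.2.** (a) Let $\varepsilon_j=1/(4j^2)$, so that $\sum_j\varepsilon_j<1/2$. The set $T=\{j:|\xi_j|<\varepsilon_j\}$ is almost surely finite. Given $T$ and $(\xi_j)_{j\in T}$, the remaining values $h(4j^2\xi_j)$ are independent fair binary digits. So $\mathcal G$ has a conditional density of at most $2^{|T|}$. Its density $Z$ therefore satisfies $Z\le\prod_j(1+\varepsilon_j)\le2$. Moreover, $Z\ge\mathbb P(T=\emptyset)\ge1/2$ on $[0,1]$.

Let $I$ be a closed dyadic interval with leading digits $d_1,\dots,d_n$, and let
$$f=\prod_{j\le n}\min\big(1,((2d_j-1)\xi_j-\varepsilon_j)_+\big).$$
If $f>0$, then $\mathcal G\in I$. Given $\xi_1,\dots,\xi_n$ with $f>0$, and given that $T$ is empty, $\mathcal G$ is uniform on $I$. Thus, the posterior expectation of $f$ is almost everywhere at least a positive constant on $I$, and zero outside $I$. Every open subinterval of $[0,1]$ contains such an $I$, so no version is weakly continuous there.

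(b) The critical points are the times at which the line $(\theta,\sqrt2\,\theta)$ meets the curve $\cos a+\sqrt2\cos b=0$ on the torus. On this curve, $|\sin b|\ge1/\sqrt2$, and so $\sin a+2\sin b\ne0$. Hence, the crossings are transversal, and all critical points are non-degenerate.

As the line is dense in the torus, the crossings are dense in the curve. On the curve, $\sin a+\sin b$ takes the values $s\pm\sqrt{(1+s^2)/2}$ with $s\in[-1,1]$. Therefore, the critical values are dense in $[-2,2]$.

Let $f\in C_c(\mathbb R)$. Its support contains only finitely many critical points. Away from their values, the image of $f\mu_{\rm prior}$ has a locally bounded density. The density of the data, however, tends to infinity on one side of every critical value.

So a version that is weakly continuous on an open interval gives $f$ expectation zero on a dense subset, and hence on the whole interval. This cannot hold for all $f\in C_c(\mathbb R)$, since the posteriors are probability measures. ∎
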